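\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[]{A short proof of the jump of a critical norm\\ for the Schr\"odinger map on $\mathbb S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
This note concerns the solutions of the Schr\"odinger map that come from small perturbations of a Dirac mass for the 1-D cubic Schr\"odinger equation. Banica and Vega showed that the $L^\infty$ norms of the Fourier transforms of the derivatives of the tangent and normal vectors drop at the singularity time. We give a short proof of their theorem. The analysis of oscillatory integrals and of the frame at spatial infinity is replaced by one application of the Cauchy--Schwarz inequality, which treats both vectors at once.
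\end{abstract}

\section{Introduction}

\subsection{Perturbations of a Dirac mass for the 1-D cubic Schr\"odinger equation}
Let $a>0$. The equation
\begin{equation}\label{NLS}
i\psi_t+\psi_{xx}+\frac12\Big(|\psi|^2-\frac{a^2}{t}\Big)\psi=0
\end{equation}
has the explicit solution $a\,t^{-1/2}e^{ix^2/4t}$, which concentrates into a multiple of $\delta_0$ as $t\to0$. Its perturbations are written as
\begin{equation}\label{psiu}
\psi(t,x)=\frac{e^{i\frac{x^2}{4t}}}{\sqrt t}\,(a+\overline u)\Big(\frac1t,\frac xt\Big),\qquad 0<t\leq1.
\end{equation}
We use the convention $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. We fix $0<\gamma<\frac14$ and measure the datum by
$$\epsilon=\sum_{k=0}^4\|\partial_x^ku(1)\|_{X^\gamma},\qquad \|f\|_{X^\gamma}=\|f\|_{L^2}+\big\||\xi|^{2\gamma}\hat f\big\|_{L^\infty(|\xi|\leq1)}.$$
The solutions under study are given by the following result of Banica and Vega (Theorem 1.1 of \cite{BV2} and its Sobolev version, summarized in the introduction of \cite{BV4}).

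\begin{itemize}
\item[(A)] If $\epsilon$ is small in terms of $a$ and $\gamma$, then \eqref{NLS} has a solution \eqref{psiu} with the given $u(1)$, and $u(\tau)\in H^4$ for all $\tau\geq1$. Moreover there is a final state $f_+$ such that $u(\tau)-e^{ia^2\log\sqrt\tau}e^{i(\tau-1)\partial_x^2}f_+$ tends to zero in $H^4$ as $\tau\to\infty$, and $\|f_+\|_{H^1}\leq C(a,\gamma)\,\epsilon$.
\end{itemize}

\subsection{The Schr\"odinger map and its trace at the singularity time}
To $\psi$ one associates an orthonormal frame $(T,\Re N,\Im N)(t,x)$ of $\mathbb R^3$. It is prescribed at $(t,x)=(1,0)$ and solves
\begin{equation}\label{syst}
T_x=\Re(\overline\psi N),\qquad N_x=-\psi T,
\end{equation}
together with $T_t=\Im(\overline{\psi_x}N)$ and $N_t=-i\psi_xT+\frac i2(|\psi|^2-\frac{a^2}t)N$. Then $T$ solves the Schr\"odinger map equation $T_t=T\wedge T_{xx}$. It is the tangent vector of a curve moving by the binormal flow, a model for vortex filaments (see the surveys \cite{BVsurvey,DMV}). For $x\neq0$ set
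$$\tilde N(t,x)=e^{ia^2\log\frac{|x|}{\sqrt t}}N(t,x).$$

The case $u=0$ is the self-similar one. It was described by Guti\'errez, Rivas and Vega (Theorem 1 of \cite{GRV}, restated as Theorem 2.1 of \cite{BV4}).

\begin{itemize}
\item[(B)] Let $u=0$ and let the frame at $(1,0)$ be the canonical basis. As $x\to\pm\infty$, $T(1,x)$ and $\tilde N(1,x)$ have limits $A^\pm$ and $B^\pm$ of the form
$$A^\pm=(A_1,\pm A_2,\pm A_3),\qquad B^\pm=(\pm B_1,B_2,B_3),\qquad A_1=e^{-\pi a^2/2}.$$
\end{itemize}

For the solutions in (A), the frame at time zero is defined and described in \S3 of \cite{BV4} (and earlier in \cite{BV3}, for data in weighted spaces).

\begin{itemize}
\item[(C)] For $x\neq0$, $T(t,x)$ and $\tilde N(t,x)$ have limits $T(0,x)$ and $\tilde N(0,x)$ as $t\to0$. On each of the half-lines $\pm x>0$ these solve
$$T_x(0)=\Re\big(g\,\tilde N(0)\big),\qquad \tilde N_x(0)=-\overline g\,T(0),$$
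with $T(0,0^\pm)=RA^\pm$ and $\tilde N(0,0^\pm)=RB^\pm$ for one rotation $R$. Here $|g(x)|=c_0|\widehat{f_+}(x/2)|$, where the absolute constant $c_0$ reflects the normalization of the Fourier transform.
\end{itemize}

Facts (A)--(C) form the setting of \cite{BV}, where they are also quoted from these earlier papers. They are the only results on the equations that we use, and we need (A) only with $H^1$ in place of $H^4$.

\subsection{The jump of the Fourier norms}
Below, $|\cdot|$ is the Hermitian norm of $\mathbb C^3$. Derivatives and Fourier transforms are taken in $\mathcal S'(\mathbb R)$, and a distribution that is not a bounded function has infinite $L^\infty$ norm. We prove the main theorem of \cite{BV}, which is the following.

\begin{theorem}\label{th}
Let $a>0$ and let $\epsilon$ be small enough in terms of $a$ and $\gamma$. Then
$$\inf_{0<t\leq1}\|\widehat{T_x}(t)\|_{L^\infty}\geq2\sqrt\pi\,a>\|\widehat{T_x}(0)\|_{L^\infty},$$
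and
$$\inf_{0<t\leq1}\|\widehat{N_x}(t)\|_{L^\infty}\geq2\sqrt\pi\,a>\|\widehat{\tilde N_x}(0)\|_{L^\infty}.$$
\end{theorem}

\subsection{Link with earlier work}
The bounds at time zero follow in a few lines from (A)--(C), and we obtain them as in \cite{BV}. The substance of the theorem is the lower bound for $t>0$. In \cite{BV} it is approached through the pointwise behavior of the Fourier transforms at large frequencies. This uses the limits of $T$ and $\tilde N$ at spatial infinity, three derivatives of $u$, and a case-by-case study of oscillatory integrals by repeated integration by parts (Lemma 2.1 there).

The closest later work is \cite{BVenergy}, on polygonal lines; see also \cite{BVgrowth}. There the constant $4\pi a^2$, summed over the corners, appears as a mean value of $|\widehat{T_x}|^2$ at large frequencies. The idea of a quadratic mean is therefore already in \cite{BVenergy}, but its computation again goes through the asymptotics of the frame and oscillatory integrals.

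We do not compute the Fourier transforms. The following heuristic explains why this is unnecessary. Both $T_x$ and $N_x$ have modulus close to $a/\sqrt t$ for large $|x|$, and near the point $x$ they oscillate with frequency at most about $|x|/2t$. So the region $|x|\leq\lambda$ carries a mass close to $2\lambda a^2/t$, which has to fit into a frequency interval of length $\lambda/t$. By Plancherel's formula, the squared modulus of the Fourier transform must then reach $4\pi a^2$.

Lemma \ref{lem} turns this count into a proof. Its first step is the weighted Cauchy--Schwarz argument with which Hardy \cite{H} proved Carlson's inequality \cite{Ca}. Its second step is a choice of test function for which that argument loses nothing in the limit. Keeping the exact constant is essential, since for small $a$ the gap available in Theorem \ref{th} is only of order $a^3$.

The Appendix is not used in the proof. It shows that $|\widehat{T_x}(t,\xi)|$ need not converge as $|\xi|\to\infty$, which corrects an intermediate claim in the arXiv version of \cite{BV}.

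\section{Proof of Theorem \ref{th}}

\begin{proof}
For any orthonormal frame $(T,\Re N,\Im N)$ and any $z\in\mathbb C$ we have
\begin{equation}\label{mod}
|\Re(zN)|=|zT|=|z|.
\end{equation}
Orthonormality is preserved when $N$ is multiplied by a phase, and under limits.

\medskip
\noindent\emph{Time zero.} The matrix with columns $A^+,\Re B^+,\Im B^+$ is orthogonal, so its first row gives $|B_1|^2=1-A_1^2$. Hence, by (B),
$$|A^+-A^-|=|B^+-B^-|=2\sqrt{1-A_1^2}=2\sqrt{1-e^{-\pi a^2}}.$$
By (C) and \eqref{mod}, each of $T_x(0)$ and $\tilde N_x(0)$ is the sum of a Dirac mass of this size and a function of modulus $|g|$. By Cauchy--Schwarz and (A), $\|g\|_{L^1}\leq C\|f_+\|_{H^1}\leq C(a,\gamma)\epsilon$. Therefore
$$\max\big\{\|\widehat{T_x}(0)\|_{L^\infty},\|\widehat{\tilde N_x}(0)\|_{L^\infty}\big\}\leq2\sqrt{1-e^{-\pi a^2}}+C(a,\gamma)\epsilon.$$
Since $1-e^{-\pi a^2}<\pi a^2$, the right-hand side is less than $2\sqrt\pi\,a$ for small $\epsilon$.

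\medskip
\noindent\emph{Positive times.} Fix $t\in(0,1]$ and let $F$ be either $T_x(t)$ or $N_x(t)$. As $u(1/t)\in H^1$, the function $\psi(t)$ is bounded and in $H^1_{loc}$, and $F\in H^1_{loc}$. By \eqref{syst}, \eqref{mod} and \eqref{psiu},
$$|F(x)|=|\psi(t,x)|\longrightarrow\frac a{\sqrt t}\qquad\text{as }|x|\to\infty.$$
Differentiating \eqref{syst} gives $T_{xx}=\Re(\overline{\psi_x}N)-|\psi|^2T$ and $N_{xx}=-\psi_xT-\psi T_x$. So in both cases
$$|F'|\leq|\psi_x|+|\psi|^2\leq\frac{|x|}{2t}\,|F|+t^{-3/2}\Big|(\partial_xu)\Big(\frac1t,\frac xt\Big)\Big|+|\psi|^2.$$
The last two terms are in $L^2$ and in $L^\infty$ respectively. Lemma \ref{lem} below, with $c=a/\sqrt t$ and $\kappa=1/(2t)$, gives
$$\|\widehat F\|_{L^\infty}\geq\frac a{\sqrt t}\sqrt{4\pi t}=2\sqrt\pi\,a.$$
This bound is independent of $t$, so only the lemma remains to be proved.
\end{proof}

\begin{lemma}\label{lem}
Let $c,\kappa>0$ and let $F\in H^1_{loc}(\mathbb R;\mathbb C^3)$ satisfy
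$$\lim_{|x|\to\infty}|F(x)|=c,\qquad |F'(x)|\leq\kappa|x||F(x)|+h(x)\quad\text{a.e.},$$
for some nonnegative $h\in L^2+L^\infty$. Then $\|\widehat F\|_{L^\infty}\geq c\sqrt{2\pi/\kappa}$.
\end{lemma}

\begin{proof}
The function $F$ is continuous and bounded, and we may assume that $M=\|\widehat F\|_{L^\infty}$ is finite. Let $K>0$ and let $\varphi$ be a $\mathbb C^3$-valued Schwartz function. Parseval's formula, the Cauchy--Schwarz inequality and $\int(K^2+\xi^2)^{-1}d\xi=\pi/K$ give
\begin{equation}\label{CS}
\Big|\int F\cdot\overline\varphi\,dx\Big|\leq\frac M{2\pi}\int|\widehat\varphi|\,d\xi\leq\frac M{\sqrt{2K}}\Big(\int\big(K^2|\varphi|^2+|\varphi'|^2\big)\,dx\Big)^{1/2}.
\end{equation}
The first member is continuous in $\varphi\in L^1$ and the last one in $\varphi\in H^1$. By truncation and mollification, the inequality between them holds for all $\varphi\in L^1\cap H^1$.

For $\lambda\geq1$ we choose
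$$w(x)=\frac{\lambda^2}{\lambda^2+x^2},\qquad\varphi=wF,\qquad K=\kappa\lambda.$$
The first member of \eqref{CS} is then $E_\lambda=\int w|F|^2dx$. By dominated convergence,
\begin{equation}\label{E}
\frac{E_\lambda}\lambda=\int\frac{|F(\lambda y)|^2}{1+y^2}\,dy\longrightarrow\pi c^2\qquad\text{as }\lambda\to\infty.
\end{equation}
Since $|w'|\leq w$, the hypothesis on $F'$ gives $|\varphi'|\leq\kappa|x||\varphi|+r$, where $r=w(h+|F|)$. We have $h+|F|\in L^2+L^\infty$, $w\leq1$ and $\|w\|_{L^2}^2=\pi\lambda/2$. Hence $\|r\|_{L^2}\leq C\sqrt\lambda$, with $C$ independent of $\lambda$. The triangle inequality in $\mathbb R^2$ yields
$$\big(K^2|\varphi|^2+|\varphi'|^2\big)^{1/2}\leq\kappa\sqrt{\lambda^2+x^2}\,|\varphi|+r=\kappa\lambda\sqrt w\,|F|+r.$$
In particular $\varphi\in L^1\cap H^1$, and \eqref{CS} gives
$$E_\lambda\leq\frac M{\sqrt{2\kappa\lambda}}\Big(\kappa\lambda\sqrt{E_\lambda}+C\sqrt\lambda\Big).$$
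We divide by $\lambda$ and let $\lambda\to\infty$. By \eqref{E} we get $\pi c^2\leq Mc\sqrt{\pi\kappa/2}$, which is the claim.
\end{proof}

\begin{remark}
The constant in Lemma \ref{lem} is optimal: for $F(x)=c\,e^{i\kappa x^2/2}(1,0,0)$ one has $|\widehat F|\equiv c\sqrt{2\pi/\kappa}$. Also, when $M$ is finite, the lower bound is due to large frequencies. Indeed, for fixed $\Lambda$ the region $|\xi|\leq\Lambda$ contributes at most $M\sqrt{\Lambda/\pi}\,\|\varphi\|_{L^2}$ to \eqref{CS}. For $\varphi=wF$ this is $O(\sqrt\lambda)$, which vanishes after division by $\lambda$. The same proof therefore gives $\|\widehat F\|_{L^\infty(|\xi|\geq\Lambda)}\geq c\sqrt{2\pi/\kappa}$ for every $\Lambda$.
\end{remark}

\section{Appendix: large frequencies of the self-similar solution}

The proof in the arXiv version of \cite{BV} asserts that $|\widehat{T_x}(t,\xi)|\to2\sqrt\pi\,a$ as $\xi\to-\infty$. However, each frequency receives two contributions, from $x=2t\xi$ and from $x=-2t\xi$, and they interfere. We check this in the setting of (B) at $t=1$, where $\psi=ae^{ix^2/4}$.

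Following an integration by parts from \S3 of \cite{BV3}, set
$$m=N-\frac{2ix}{1+x^2}\,\psi T.$$
Since $T$ is real, $T_x=\Re(\overline\psi m)=\frac a2(e^{-ix^2/4}m+e^{ix^2/4}\overline m)$. From \eqref{syst} and $\psi_x=\frac{ix}2\psi$ we get $|m'|\leq C/(1+|x|)$, so $m'\in L^2$. By a standard argument, $e^{-i\partial_x^2}m-m$ then tends to zero at infinity: its Fourier transform $\frac{e^{i\eta^2}-1}{i\eta}\widehat{m'}(\eta)$ is a product of two $L^2$ functions. The same holds for its conjugate $e^{i\partial_x^2}\overline m-\overline m$.

Completing the square gives, for Schwartz functions $f$ and then by continuity in $\mathcal S'$,
$$\big(e^{\pm ix^2/4}f\big)^{\wedge}(\xi)=2\sqrt\pi\,e^{\mp i(\xi^2-\frac\pi4)}\big(e^{\pm i\partial_x^2}f\big)(\pm2\xi).$$
By (B), $m(x)=e^{-ia^2\log|x|}B^\pm+o(1)$ as $x\to\pm\infty$. With $\theta=\xi^2-a^2\log(2\xi)-\frac\pi4$ we obtain, as $\xi\to+\infty$,
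$$\widehat{T_x}(1,\xi)=\sqrt\pi\,a\big(e^{i\theta}B^-+e^{-i\theta}\overline{B^+}\big)+o(1).$$
Put $Z=e^{i\theta}B^+$. The vector in parentheses is $2(-i\Im Z_1,\Re Z_2,\Re Z_3)$, and $|\Re Z|=1$. Thus
$$|\widehat{T_x}(1,\xi)|^2=4\pi a^2\big(1-\Re(e^{2i\theta}B_1^2)\big)+o(1).$$
Since $|B_1|^2=1-e^{-\pi a^2}$, this quantity has lower limit $4\pi a^2e^{-\pi a^2}$ and upper limit $4\pi a^2(2-e^{-\pi a^2})$. As $T_x$ is real, the same is true when $\xi\to-\infty$. So $4\pi a^2$ is the center of the oscillation rather than a limit, in agreement with the averaged formulation of \cite{BVenergy}.

\end{document}
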